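\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Stability of low--frequency packets of modes\\ by one step of averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic FPUT $\alpha$-model at small total energy $E$, uniformly in the number of particles. Bambusi and Ponno recently showed that a packet of low frequency modes retains its energy for times of order $E^{-(1-\epsilon/2)}$, using the integrals of the Toda lattice and higher order spectral shift theory. We give a short elementary proof of their theorem, with explicit constants and fewer hypotheses. We add a cubic correction to a weighted sum of the mode energies and estimate it by a trigonometric identity and the Cauchy--Schwarz inequality. Integrability is not used.
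\end{abstract}

\section{Introduction}

Fermi, Pasta, Ulam and Tsingou \cite{FPU55} observed numerically that the energy given to the longest waves of a weakly anharmonic chain stays for a long time in a packet of low frequency modes. The main mathematical difficulty is to control this phenomenon when the number $N$ of particles is large; see \cite{BCM26} for a survey. The results of \cite{BP06,BM16} require the total energy $E$ to vanish as $N\to\infty$. Bambusi and Ponno \cite{BP26} removed this restriction: they proved that the packet survives for times of order $E^{-(1-\epsilon/2)}$ when $E$ is below a threshold independent of $N$. The purpose of this paper is to give a simpler proof of their theorem.

The argument of \cite{BP26}, the only previous one we know of, compares the chain with the Toda lattice. Building on \cite{GMMP20}, it produces a Toda integral with quadratic part $\sum_k\sin^{2s}\theta_k\,E_k$, where $E_k$ is the energy of the mode of wave number $\theta_k$. This integral is the trace of a polynomial in the Lax matrix. The polynomial is found by means of Chebyshev and Legendre expansions and is estimated through a hypergeometric representation, while the terms of higher order are bounded by the spectral shift theorem of \cite{PSS13}. In \cite[Remark 2.6]{BP26} it is left open whether perturbation theory can give the same result.

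We show that one step of perturbation theory is enough. The proof goes as follows. Given an even weight $g$, put
\begin{equation}\label{Ig}
\cI_g:=\sum_{k=0}^{N-1}g(\sin\theta_k)E_k\ ,\qquad \phi(x):=xg(x)\ .
\end{equation}
The time derivative of $\cI_g$ is cubic. To make it quartic one subtracts from $\cI_g$ a cubic polynomial with coefficients proportional to
\begin{equation}\label{quotient}
\frac{\phi(x)+\phi(y)+\phi(z)}{x+y+z}\ ,
\end{equation}
where $2x,2y,2z$ are the signed frequencies of three interacting waves. The denominator can be as small as $N^{-3}$, but a comparison of $\phi$ with $x^3$ shows that the quotient is bounded. The Cauchy--Schwarz inequality then controls the correction and the quartic error in the energy norm: it costs a factor $\sqrt N$, which is exactly compensated by the normalization of the Fourier transform. Finally, we take for $g$ the power $x^{2s}$ truncated at the packet under observation. The truncation makes the final constant independent of $s$.

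\vskip10pt

The cubic correction is not new. Maiocchi, Bambusi and Carati \cite{MBC14} constructed it for the chain with fixed ends and estimated it in mean square with respect to the Gibbs measure. They also discovered that \eqref{quotient} is bounded when the weight is a $C^2$ function of the wave number with vanishing derivative at the origin. For dispersive equations, corrections of this kind belong to the normal form method \cite{Sha85} and to the method of almost conserved quantities \cite{CKSTT03}. The latter also uses truncated power weights, and the identity for $x^3+y^3+z^3$ that we need. Our contribution is to observe that the correction of \cite{MBC14} obeys deterministic bounds uniform in $N$, and to give a short estimate of \eqref{quotient} which is accurate enough to recover the whole theorem of \cite{BP26}. No result from these papers is assumed below.

\vskip10pt

Section~\ref{sec.main} contains the setting and the main theorem. In Section~\ref{sec.corr} we state the properties of the correction and compute the time derivative of $\cI_g$. The correction is constructed and estimated in Section~\ref{sec.div}, and the main theorem is deduced in Section~\ref{sec.flow}.

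\section{Main result}\label{sec.main}

We keep the notation of \cite{BP26} and write $\Z_N:=\Z/N\Z$. The periodic FPUT $\alpha$-model has canonical variables $(p_j,q_j)_{j\in\Z_N}$ and Hamiltonian
\begin{equation}\label{FPU}
H=H_2-\frac16\sum_{j\in\Z_N}r_j^3\ ,\qquad
H_2:=\sum_{j\in\Z_N}\frac{p_j^2+r_j^2}{2}\ ,\qquad r_j:=q_{j+1}-q_j\ .
\end{equation}
As usual one may restrict to the invariant subspace $\sum_jp_j=\sum_jq_j=0$; this plays no role in the proof. For $k=0,\dots,N-1$ set $\theta_k:=\pi k/N$, $\omega_k:=2\sin\theta_k$ and
\begin{equation}\label{fourier}
\hat q_k:=\frac1{\sqrt N}\sum_{j\in\Z_N}q_je^{-2ij\theta_k}\ ,\qquad
\hat p_k:=\frac1{\sqrt N}\sum_{j\in\Z_N}p_je^{2ij\theta_k}\ .
\end{equation}
Then
\begin{equation}\label{Ek}
H_2=\sum_{k=0}^{N-1}E_k\ ,\qquad E_k:=\frac{|\hat p_k|^2+\omega_k^2|\hat q_k|^2}{2}\ .
\end{equation}
Given a width $\delta>0$ and $0<\theta<\frac\pi2-\delta$, the packet at wave number $\theta$ is
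\[
\cK_\theta:=\left\{k\in\{1,\dots,N-1\}\ :\ \theta_k\in[\theta,\theta+\delta]\cup[\pi-\theta-\delta,\pi-\theta]\right\}\ .
\]
Its energy $\cE_\theta$ is at most the energy $\cT_\theta$ of the whole tail of the spectrum:
\begin{equation}\label{tail}
\cE_\theta:=\sum_{k\in\cK_\theta}E_k\ \leq\ \cT_\theta:=\sum_{\theta\leq\theta_k\leq\pi-\theta}E_k\ .
\end{equation}

\begin{theorem}\label{main}
Let $0<\delta<\frac\pi2$ and $C:=300/\sin^2\delta$. Let $s\geq1$ be an integer, $\theta_*\in(0,\frac\pi2-\delta)$ and $\epsilon\in(0,1)$. Suppose that
\begin{align}
\label{ini.1}
&\hat p_k(0)=\hat q_k(0)=0\quad\text{whenever}\quad\theta_*<\theta_k<\pi-\theta_*\ ,
\\
\label{ini.2}
&0<\cE:=H_2(p(0),q(0))<\min\left\{\tfrac14\,,\ \sin^{4s/\epsilon}\theta_*\right\}\ .
\end{align}
Then the solution is global and, for every $\theta\in(\theta_*,\frac\pi2-\delta)$,
\begin{equation}\label{estimate}
\frac{\cE_\theta(t)}{\cE}\leq\frac{\cT_\theta(t)}{\cE}\leq
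C\left(\frac{\sin\theta_*}{\sin\theta}\right)^{2s}\qquad\text{for}\quad
|t|\leq\frac1{\cE^{1-\epsilon/2}}\ .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 2.2]{BP26}. That theorem asserts that for each small $\delta$ there is a $C$ such that the bound on $\cE_\theta$ in \eqref{estimate} holds for $|t|\leq1/(C\cE^{1-\epsilon/2})$, under the assumptions \eqref{ini.1}, $2s<N$ and
\[
\cE<\frac1C\min\left\{\sin^{4s/\epsilon}\theta_*\,,\ s^{-\frac2{1-\epsilon}}\right\}\ .
\]
Since our $C$ is larger than $4$, the last assumption implies \eqref{ini.2}. The conditions $2s<N$ and $C\cE<s^{-2/(1-\epsilon)}$ turn out to be unnecessary.
\end{remark}

\begin{remark}
As in the statement of \cite{BP26}, the constant $C$ depends only on $\delta$. In particular it is independent of $N$, $s$, $\epsilon$ and $\theta_*$. We make no claim of uniformity as $\delta\to0$.
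\end{remark}

\section{A cubic correction to weighted energies}\label{sec.corr}

Let $L>0$. An even function $g:[-1,1]\to\R$ will be called \emph{$L$-admissible} if the odd function $\phi(x)=xg(x)$ satisfies
\begin{equation}\label{admissible}
|\phi(x)-\phi(y)|\leq L\,|x^3-y^3|\ ,\qquad\forall x,y\in[-1,1]\ .
\end{equation}
Theorem~\ref{main} will be deduced from the following statement, in which the time derivative is taken along the flow of $H$.

\begin{theorem}\label{correction}
Let $g$ be $L$-admissible and let $\cI_g$ be given by \eqref{Ig}. There is a real cubic polynomial $\Phi_g(p,q)$ such that, on the whole phase space,
\begin{equation}\label{bounds}
|\Phi_g|\leq8L\,H_2^{3/2}\ ,\qquad
\left|\frac{d}{dt}\left(\cI_g-\Phi_g\right)\right|\leq34L\,H_2^2\ .
\end{equation}
\end{theorem}

\begin{remark}
For $g=1$ the formula for $\Phi_g$ given below reduces to $\frac16\sum_jr_j^3$, provided the quotient \eqref{quotient} is taken to be identically $1$. In that case $\cI_g-\Phi_g=H$, so the theorem is a weighted form of the conservation of energy.
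\end{remark}

We start the proof by diagonalizing the linear part of the equations. Following a classical device \cite{Sch14}, we arrange momenta and elongations in a single sequence indexed by $\Z_{2N}$:
\[
u_{2j}:=p_j\ ,\quad u_{2j+1}:=r_j\ ;\qquad w_{2j}:=0\ ,\quad w_{2j+1}:=\tfrac12r_j^2\ .
\]
The Hamilton equations $\dot r_j=p_{j+1}-p_j$ and $\dot p_j=(r_j-\frac12r_j^2)-(r_{j-1}-\frac12r_{j-1}^2)$ become
\begin{equation}\label{eq.u}
\dot u_n=(u-w)_{n+1}-(u-w)_{n-1}\ .
\end{equation}
In the rest of this section and in the next one, sums over $k,l,m$ run over $\Z_{2N}$, sums over $j$ run over $\Z_N$, and $\|\cdot\|$ is the Euclidean norm of $\mathbb C^{2N}$. For $k\in\Z_{2N}$ the angle $\theta_k=\pi k/N$ is defined modulo $2\pi$, and we put
\[
x_k:=\sin\theta_k\ ,\qquad
\xi_k:=\frac1{2\sqrt N}\sum_{n\in\Z_{2N}}u_ne^{-in\theta_k}\ .
\]
Then \eqref{eq.u} reads
\begin{equation}\label{eq.xi}
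\dot\xi_k=2ix_k\xi_k+F_k\ ,\qquad
F_k:=-\frac{ix_k}{2\sqrt N}\sum_jr_j^2e^{-i(2j+1)\theta_k}\ .
\end{equation}
Parseval's identity and $|x_k|\leq1$ give
\begin{equation}\label{parseval}
\|\xi\|^2=H_2\ ,\qquad\|F\|^2\leq\frac12\sum_jr_j^4\leq2H_2^2\ .
\end{equation}
The selection rule for the interaction of three waves is expressed by
\begin{equation}\label{Delta}
\Delta_k:=\frac1N\sum_je^{i(2j+1)\theta_k}=
\begin{cases}
1&\text{if }k\equiv0\pmod{2N}\ ,\\
-1&\text{if }k\equiv N\pmod{2N}\ ,\\
0&\text{otherwise}\ .
\end{cases}
\end{equation}

\begin{lemma}\label{derivative}
For every even $g$ one has
\begin{equation}\label{Idot}
\frac{d\cI_g}{dt}=\frac{i}{3\sqrt N}\sum_{k,l,m}\Delta_{k+l+m}
\bigl[\phi(x_k)+\phi(x_l)+\phi(x_m)\bigr]\xi_k\xi_l\xi_m\ .
\end{equation}
\end{lemma}

\begin{proof}
Separating even and odd $n$ in the definition of $\xi$, we find for $0\leq k<N$
\[
\xi_k=\tfrac12\left(\overline{\hat p_k}+i\omega_k\hat q_k\right)\ ,\qquad
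\xi_{k+N}=\tfrac12\left(\overline{\hat p_k}-i\omega_k\hat q_k\right)\ ,
\]
so that $E_k=|\xi_k|^2+|\xi_{k+N}|^2$. Since $x_{k+N}=-x_k$ and $g$ is even, it follows that $\cI_g=\sum_kg(x_k)|\xi_k|^2$. The linear term of \eqref{eq.xi} does not change $|\xi_k|^2$. Using $\xi_{-k}=\overline{\xi_k}$ and $F_{-k}=\overline{F_k}$, we thus get
\[
\frac{d\cI_g}{dt}=2\sum_kg(x_k)\xi_k\overline{F_k}
=\frac i{\sqrt N}\sum_k\phi(x_k)\xi_k\sum_jr_j^2e^{i(2j+1)\theta_k}\ .
\]
By Fourier inversion $r_j=N^{-1/2}\sum_l\xi_le^{i(2j+1)\theta_l}$, so the sum over $j$ equals $\sum_{l,m}\Delta_{k+l+m}\xi_l\xi_m$. Symmetrization in $k,l,m$ yields \eqref{Idot}.
\end{proof}

\section{Estimate of the small divisors}\label{sec.div}

We have to divide the square bracket in \eqref{Idot} by $x_k+x_l+x_m$. The next lemma shows that the result is bounded independently of $N$.

\begin{lemma}\label{divisors}
Let $g$ be $L$-admissible, and let $x=\sin a$, $y=\sin b$, $z=\sin c$ with $a+b+c\in\pi\Z$. Then
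\[
|\phi(x)+\phi(y)+\phi(z)|\leq16L\,|x+y+z|\ .
\]
\end{lemma}

\begin{proof}
Adding $\pi$ to all three angles only changes the signs of $x,y,z$. Hence we may assume that $a+b+c\in2\pi\Z$, and then that $c=-a-b$. In this case
\[
\sigma:=x+y+z=-4\sin\frac a2\,\sin\frac b2\,\sin\frac c2\ .
\]
Since $|\sin a|\leq2|\sin\frac a2|$, and likewise for $b$ and $c$, we obtain
\begin{equation}\label{xyz}
|xyz|\leq2|\sigma|\ .
\end{equation}
Therefore the identity
\[
x^3+y^3+z^3=3xyz+\frac\sigma2\left[(x-y)^2+(y-z)^2+(z-x)^2\right]\ ,
\]
in which each square is at most $4$, gives $|x^3+y^3+z^3|\leq12|\sigma|$. By symmetry we may suppose that $z$ has the smallest modulus among $x,y,z$, so that $|z|^3\leq|xyz|\leq2|\sigma|$. As $\phi$ is odd, \eqref{admissible} applied to the pairs $(x,-y)$ and $(z,0)$ gives
\begin{align*}
|\phi(x)+\phi(y)+\phi(z)|&\leq L\left(|x^3+y^3|+|z|^3\right)\\
&\leq L\left(|x^3+y^3+z^3|+2|z|^3\right)\leq16L|\sigma|\ .\qedhere
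\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{correction}]
Define
\[
\mu_{klm}:=\Delta_{k+l+m}\,\frac{\phi(x_k)+\phi(x_l)+\phi(x_m)}{x_k+x_l+x_m}\ ,
\]
with $\mu_{klm}:=0$ when the denominator vanishes. If $\Delta_{k+l+m}\neq0$, then $\theta_k+\theta_l+\theta_m\in\pi\Z$ and Lemma~\ref{divisors} applies; in particular the numerator vanishes whenever the denominator does. Thus, for all $k,l,m$, we have $|\mu_{klm}|\leq16L|\Delta_{k+l+m}|$ and
\begin{equation}\label{homological}
(x_k+x_l+x_m)\mu_{klm}=\Delta_{k+l+m}\bigl[\phi(x_k)+\phi(x_l)+\phi(x_m)\bigr]\ .
\end{equation}
Consider the symmetric trilinear form
\[
B(\xi,\eta,\zeta):=\frac1{6\sqrt N}\sum_{k,l,m}\mu_{klm}\,\xi_k\eta_l\zeta_m\ .
\]
Only the terms with $m=-k-l$ or $m=N-k-l$ contribute. For each of these two choices we apply the Cauchy--Schwarz inequality to the sum over $l$. Since $\sum_k|\xi_k|\leq\sqrt{2N}\,\|\xi\|$, this gives, for arbitrary vectors $\xi,\eta,\zeta$,
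\begin{equation}\label{trilinear}
|B(\xi,\eta,\zeta)|\leq\frac{16L}{6\sqrt N}\sum_k|\xi_k|\cdot2\|\eta\|\,\|\zeta\|
\leq8L\,\|\xi\|\,\|\eta\|\,\|\zeta\|\ .
\end{equation}

Now set $\Phi_g:=B(\xi,\xi,\xi)$. It is real, because $\mu_{klm}$ is real and is unchanged when all its indices change sign. By \eqref{eq.xi}, \eqref{homological} and Lemma~\ref{derivative},
\begin{align*}
\frac{d\Phi_g}{dt}&=\frac{i}{3\sqrt N}\sum_{k,l,m}(x_k+x_l+x_m)\mu_{klm}\,\xi_k\xi_l\xi_m+3B(\xi,\xi,F)\\
&=\frac{d\cI_g}{dt}+3B(\xi,\xi,F)\ .
\end{align*}
Finally, \eqref{parseval} and \eqref{trilinear} give $|\Phi_g|\leq8LH_2^{3/2}$ and $3|B(\xi,\xi,F)|\leq24\sqrt2\,LH_2^2\leq34LH_2^2$.
\end{proof}

\section{Estimates along the FPUT flow}\label{sec.flow}

We first integrate \eqref{bounds} in time, for an arbitrary small initial datum.

\begin{lemma}\label{drift}
If $0<\cE=H_2(p(0),q(0))<\frac14$, then the solution is global and, for every $L$-admissible $g$,
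\begin{equation}\label{eq.drift}
\frac{|\cI_g(t)-\cI_g(0)|}{\cE}\leq140L\left(\cE^{1/2}+|t|\,\cE\right)\ ,\qquad\forall t\in\R\ .
\end{equation}
\end{lemma}

\begin{proof}
Where $H_2\leq\frac12$ one has $|H-H_2|\leq\frac16(2H_2)^{3/2}\leq\frac13H_2$. As long as the solution stays in this region, conservation of $H$ gives $\frac23H_2(t)\leq H\leq\frac43\cE$, that is
\[
H_2(t)\leq2\cE<\tfrac12\ .
\]
By continuity the solution never leaves the region, so it is global and the last bound holds for all times. Theorem~\ref{correction} now gives
\begin{align*}
|\cI_g(t)-\cI_g(0)|&\leq|\Phi_g(0)|+|\Phi_g(t)|+34L(2\cE)^2|t|\\
&\leq16L(2\cE)^{3/2}+136L\,\cE^2|t|\ ,
\end{align*}
which implies \eqref{eq.drift}.
\end{proof}

It remains to choose the weight.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix $\theta\in(\theta_*,\frac\pi2-\delta)$ and put
\[
\rho:=\sin\theta\ ,\qquad g(x):=\min\left\{1,\ (x/\rho)^{2s}\right\}\ .
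\]
The function $\phi(x)=xg(x)$ is continuous, with derivative $(2s+1)(x/\rho)^{2s}$ for $|x|<\rho$ and derivative $1$ for $|x|>\rho$. In both cases $0\leq\phi'(x)\leq3sx^2/\rho^2$. Integrating, we see that $g$ is $L$-admissible with $L=s/\rho^2$.

Since $g\geq0$ and $g(\sin\theta_k)=1$ for $\theta\leq\theta_k\leq\pi-\theta$, we have $\cT_\theta\leq\cI_g$. By \eqref{ini.1}, the modes excited at $t=0$ satisfy $\sin\theta_k\leq\sin\theta_*$, so that
\[
\cI_g(0)\leq\left(\frac{\sin\theta_*}{\rho}\right)^{2s}\cE\ .
\]
For $|t|\leq\cE^{-(1-\epsilon/2)}$, assumption \eqref{ini.2} gives
\[
\cE^{1/2}+|t|\,\cE\leq2\cE^{\epsilon/2}\leq2\sin^{2s}\theta_*\ .
\]
Hence, by Lemma~\ref{drift},
\[
\frac{\cT_\theta(t)}{\cE}\leq\left(\frac{\sin\theta_*}{\rho}\right)^{2s}+\frac{280\,s}{\rho^2}\sin^{2s}\theta_*
=\left(1+280\,s\rho^{2s-2}\right)\left(\frac{\sin\theta_*}{\sin\theta}\right)^{2s}\ .
\]
The first factor on the right is at most $300/\sin^2\delta$, because
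\[
s\rho^{2s-2}\leq1+\rho^2+\dots+\rho^{2s-2}\leq\frac1{\cos^2\theta}\leq\frac1{\sin^2\delta}\ .
\]
Together with \eqref{tail}, this proves \eqref{estimate}.
\end{proof}

\end{document}
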